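\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\Ocl}{\mathcal{O}_{cl}\underline{\Sigma}}
\newcommand{\OS}{\mathcal{O}\Sigma_{\ast}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\nt}{{\sim}}
\newcommand{\up}{{\uparrow}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\KC}{\mathsf{KC}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{The Propositional Logics of the Two Topos-Theoretic Approaches to Quantum Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
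\maketitle

\begin{abstract}
The contravariant approach to quantum theory of Butterfield, D\"oring and Isham, and the covariant approach of Heunen, Landsman and Spitters, each assign a Heyting algebra of propositions to a quantum system. We ask which propositional laws hold in these algebras. For every factor other than $\C$ and $M_2(\C)$, exactly one of the two logics is decidable. The other is $\Pi^2_1$-hard. It therefore has no recursive axiomatization, and there is a formula that belongs to it precisely when the continuum hypothesis fails.

The covariant logic of an $n$-level system is $\Pi^2_1$-complete for every $n\geq3$, while that of an infinite-dimensional factor is exactly intuitionistic logic. The contravariant logic is decidable in finite dimensions and $\Pi^2_1$-hard for every infinite-dimensional von Neumann algebra. In the latter case it becomes the logic of the weak excluded middle if the trivial context is admitted.
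\end{abstract}

\section{Introduction}

A central claim of the two topos-theoretic approaches to quantum theory is that they replace the quantum logic of Birkhoff and von Neumann by an intuitionistic logic. What has been proved is soundness: the propositions form a Heyting algebra, so all intuitionistic laws hold. This leaves open which further laws hold, and whether there is a calculus that derives them. Wolters \cite{wol} set out to compare the two logics, and related their state spaces, elementary propositions and states. In this paper we compare their laws, and settle for every factor whether these can be axiomatized.

We work with the external descriptions of the two Heyting algebras, so no topos theory is needed. We assume familiarity with von Neumann algebras and with Kripke semantics, for which we refer to \cite{cz}. The \textbf{logic} of a Heyting algebra is the set of formulas in $\wedge,\vee,\to,\bot$ that take the value $1$ under all valuations. We write $\IPC$ for intuitionistic propositional logic and $\KC$ for its extension by the scheme $\neg p\vee\neg\neg p$. Both are decidable.

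\subsection{Contravariant Approach}

Let $A\neq\C$ be a von Neumann algebra with projection lattice $\Proj(A)$. A \textbf{context} is an abelian von Neumann subalgebra containing the unit of $A$, and $\V(A)$ is the poset of contexts. In the contravariant approach \cite{ib,di} the trivial context $\C1$ is normally left out, and the propositions form the Heyting algebra $\Ocl$ of closed open subobjects of the spectral presheaf. We identify closed open subsets of a Gelfand spectrum with projections. A proposition is then a family $S=(S_C)$, indexed by the nontrivial contexts, such that $S_C\in\Proj(C)$ and $S_C\leq S_D$ whenever $D\subseteq C$. Finite meets and joins are computed in each context, and
\begin{equation}\label{eq:imp}
(S\to T)_C=\bigwedge_{D\subseteq C}\big((1-S_D)\vee T_D\big).
\end{equation}
We write $L^{\ast}(A)$ for the logic of $\Ocl$, and $L^{\ast}_0(A)$ for the logic obtained when $\C1$ is admitted as a context.

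\subsection{Covariant Approach}

In the covariant approach \cite{hls,chls} the propositions are the opens of the internal Gelfand spectrum of the Bohrification of $A$. By \cite[Corollary 2.18]{wol}, these are the opens of a space $\Sigma_{\ast}$ whose points are the pairs $(C,\lambda)$ of a context and one of its characters. A set $U$ is open if it meets each spectrum $\Sigma_C$ in an open set, and if $(C,\lambda)\in U$ implies $(C',\lambda')\in U$ for every extension $\lambda'$ of $\lambda$ to a context $C'\supseteq C$. Here the trivial context is included. We write $L_{\ast}(A)$ for the logic of $\OS$. Our results on $L_{\ast}(A)$ hold, with the same proofs, if all unital commutative C*-subalgebras are used as contexts.

\subsection{Differences Between the Two Logics}

A \textbf{$\Sigma^2_1$ sentence} asserts the existence of finitely many relations on $2^{\N}$ satisfying a statement of second-order arithmetic. Its negation is a \textbf{$\Pi^2_1$ sentence}. A set of formulas is \textbf{$\Pi^2_1$-hard} if the set of true $\Pi^2_1$ sentences is many-one reducible to it, and \textbf{$\Pi^2_1$-complete} if there is also a reduction in the other direction. A $\Pi^2_1$-hard set is not recursively enumerable, and is not even definable in second-order arithmetic.

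\begin{theorem}\label{main}
For a factor $A$ other than $\C$ and $M_2(\C)$, the logics are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
 & $A=M_n(\C)$, $n\geq3$ & $\dim A=\infty$\\ \hline
covariant, $L_{\ast}(A)$ & $\Pi^2_1$-complete & $\IPC$\\
contravariant, $L^{\ast}(A)$ & logic of a finite poset & $\Pi^2_1$-hard\\
contravariant with $\C1$, $L^{\ast}_0(A)$ & logic of a finite poset & $\KC$
\end{tabular}
\end{center}
If $A$ is infinite-dimensional with separable predual, then $L^{\ast}(A)$ is $\Pi^2_1$-complete.
\end{theorem}

This combines Proposition \ref{finite} with Theorems \ref{kc}, \ref{contra}, \ref{ipc} and \ref{co}, none of which requires $A$ to be a factor.

\begin{corollary}
For a factor $A$ other than $\C$ and $M_2(\C)$, exactly one of $L_{\ast}(A)$ and $L^{\ast}(A)$ is decidable. The other has no recursive axiomatization, and there is a formula that belongs to it iff the continuum hypothesis fails.
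\end{corollary}

\begin{proof}
The continuum hypothesis is equivalent to a $\Sigma^2_1$ sentence: there is a linear order on $2^{\N}$ in which every element has countably many predecessors.
\end{proof}

Our reductions are explicit and are proved correct in ZFC. Hence ZFC, if consistent, does not settle all the laws of the covariant logic of a three-level system.

\subsection{Earlier Work}

Caspers, Heunen, Landsman and Spitters \cite{chls} computed the covariant Heyting algebra of $M_n(\C)$ and showed that the excluded middle fails in it. Wolters \cite[Subsection 2.1]{wol} observed that the trivial context makes the contravariant negation degenerate. Further connectives on $\Ocl$ are studied in \cite{doe,ek}. We know of no earlier completeness or undecidability theorem for either logic. In orthodox quantum logic, the laws of $\Proj(M_n(\C))$ are decidable for each $n$ \cite{dhmw}, whereas implications between equations are undecidable in infinite dimensions \cite{fri}.

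The closest results in logic are those of Almeida and Knudstorp \cite{ak} and Pawlowski \cite{paw}, who used tilings to show that Medvedev's logic is undecidable. This is the logic of finite Boolean lattices with the top removed. Its infinite version, Skvortsov's logic, is undecidable but recursively axiomatizable \cite{ak}. The contravariant approach leads to partition lattices in place of Boolean lattices. These are far more expressive, because a formula can single out an individual projection (Lemma \ref{mark}). That Kripke semantics can have second-order strength goes back to Thomason \cite{tho}. Here the posets are given in advance by the physical system, and the work lies in forcing every model on them to have the intended form. Other borrowed ideas are credited where they occur.

Section 2 contains the logical preliminaries. Section 3 treats the contravariant approach and Section 4 the covariant one. These two sections are independent of each other.

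\section{Kripke Models and Arithmetic}

In Subsection 2.1 we replace intuitionistic formulas by modal ones, which are easier to write. In Subsection 2.2 we restate $\Sigma^2_1$ sentences in the two forms that we need. Both steps are routine.

\subsection{Modal Formulas}

The logic of a poset $W$ is the logic of its Heyting algebra of upper sets. A \textbf{p-morphism} is a map $f$ of posets with $f(\up w)=\up f(w)$ for all $w$. Validity passes from $W$ to each $\up w$ and to each p-morphic image. The logic of all finite trees is $\IPC$, and that of all finite posets with a least and a greatest element is $\KC$ \cite{cz}.

\textbf{Modal formulas} are built from variables using $\wedge$, $\vee$, classical negation $\nt$, and $\Box$. We write $\supset$ for material implication and $\Diamond$ for $\nt\Box\nt$. The formula $\Box\Phi$ holds at $w$ if $\Phi$ holds at all $w'\geq w$. Throughout the paper, \emph{variables denote upper sets}. A formula is \textbf{satisfiable} at $w$ if it holds at $w$ under some such valuation.

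Given a valuation in $\Ocl$, we similarly define $\val{\Phi}_C\in\Proj(C)$ by using the Boolean operations of $\Proj(C)$ and putting $\val{\Box\Phi}_C=\bigwedge_{D\subseteq C}\val{\Phi}_D$.

\begin{lemma}\label{modal}
From a modal formula $\Phi$ one can compute an intuitionistic formula $\Phi^{\dagger}$ with the following properties.
\begin{enumerate}
\item $\Phi^{\dagger}$ fails on a poset $W$ iff $\Phi$ is satisfiable at some point of $W$.
\item $\Phi^{\dagger}\notin L^{\ast}(A)$ iff $\val{\Phi}_C\neq0$ for some valuation and some $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Psi$ has, at every point, the same value as a Boolean combination of intuitionistic formulas. Write this combination as a conjunction of clauses $\bigwedge\alpha_i\supset\bigvee\beta_j$. By Kripke semantics, or by (\ref{eq:imp}), $\Box\Psi$ has the same value as the conjunction of the intuitionistic formulas $\bigwedge\alpha_i\to\bigvee\beta_j$. By induction the supposition holds for every $\Psi$. Let $\Phi^{\dagger}$ be the intuitionistic formula obtained for $\Box\nt\Phi$.
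\end{proof}

\subsection{Third-Order Arithmetic}

All first-order languages below are finite and relational, and contain $\leq$. The \textbf{order} of a model is its reduct to $\leq$.

\begin{lemma}\label{arith}
From a $\Sigma^2_1$ sentence $\sigma$ one can compute first-order sentences $\theta_\sigma$ and $\eta_\sigma$ such that the following are equivalent:
\begin{enumerate}
\item $\sigma$ is true;
\item $\theta_\sigma$ has a model with order $(2^{\N},\subseteq)$;
\item $\theta_\sigma$ has a model whose order is a complete Boolean algebra;
\item $\eta_\sigma$ has a model with order $(\R,\leq)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_\sigma$ say that the order is an atomic Boolean algebra, and that its atoms carry $0$, successor, $+$ and $\cdot$ satisfying Dedekind's axioms, with induction stated for elements of the algebra. If the algebra is complete, then every set of atoms is given by an element, so this is the standard model of second-order arithmetic. Add the statement that further relation symbols witness $\sigma$.

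Let $\eta_\sigma$ say that the order is that of an ordered field, and that a set $M$ of nonnegative elements satisfies $M\cap[0,1)=\{0\}$ and $x\in M\Leftrightarrow x+1\in M$ for $x\geq0$. If the order is $(\R,\leq)$, then the field is isomorphic to $\R$, with $M$ corresponding to $\N$. Interpret second-order arithmetic by coding sets as reals, and again add witnesses for $\sigma$.
\end{proof}

We also use a device from cylindric algebra \cite{hmt}. Let $r$ bound the arities in a sentence. Rename its variables so that they lie among $x_{r+1},\dots,x_k$, with $k\geq2$. Read an equation as two inequalities, and for each symbol $Q$ other than $\leq$, read $Q(x_{i_1},\dots,x_{i_s})$ as
\begin{equation}\label{eq:normal}
\exists x_1\cdots\exists x_s\,\big(x_1=x_{i_1}\wedge\dots\wedge x_s=x_{i_s}\wedge Q(x_1,\dots,x_s)\big).
\end{equation}
In this \textbf{normal form} the only atomic formulas are $x_i\leq x_j$ and $Q(x_1,\dots,x_s)$.

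\section{Contravariant Logic}

Subsection 3.1 deals with the decidable cases. In Subsection 3.2 we show that a formula can name a projection, and in Subsection 3.3 we use this to quantify over all projections of a context. Subsection 3.4 transfers the result from Kripke models to $\Ocl$.

\subsection{Finite Dimensions and the Trivial Context}

For a nontrivial context $C$, let $\K(C)$ be the set of nontrivial contexts $D\subseteq C$, ordered by reverse inclusion. Thus $C$ is its least element, and $\Box$ ranges over subcontexts. Two observations follow by induction on formulas.
\begin{enumerate}
\item[(A)] A valuation on $\K(C)$ gives a valuation in $\Ocl$ by families with values $0$ and $1$, vanishing outside $\K(C)$. For $D\subseteq C$, the value $\val{\Phi}_D$ is then the truth value of $\Phi$ at $D$.
\item[(B)] A valuation in $\Ocl$ and a minimal projection $a$ of $C$ give a valuation on $\K(C)$ under which $\Phi$ holds at $D$ iff $a\leq\val{\Phi}_D$.
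\end{enumerate}
Both remain true if $\C1$ is admitted.

\begin{proposition}\label{finite}
Let $A$ be finite-dimensional, with maximal contexts of dimension $n$. Then $L^{\ast}_0(A)$ is the logic of the lattice of partitions of $n$ points, ordered by coarsening, and $L^{\ast}(A)$ is the logic of this lattice with its top removed.
\end{proposition}

\begin{proof}
Every context lies in a copy of $\C^n$, and is spanned by its minimal projections. Apply (A) and (B).
\end{proof}

The next proof adapts the standard covering argument for Boolean lattices \cite{mss}.

\begin{theorem}\label{kc}
If $A$ is infinite-dimensional, then $L^{\ast}_0(A)=\KC$.
\end{theorem}

\begin{proof}
If $S\neq0$, then $S_{\C1}=1$ and $\neg S=0$, as noted in \cite{wol}. Hence $\KC\subseteq L^{\ast}_0(A)$.

By unravelling, each finite poset with a least and a greatest element is a p-morphic image of $T\cup\{\top\}$, where $T$ is a finite tree that is not a chain and $\top$ is a new top. Since $A$ has a context isomorphic to $\C^T$, by (A) it suffices to map the partition lattice of $T$ p-morphically onto $T\cup\{\top\}$.

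For a partition $\pi$, let $Z$ consist of the root and all members of blocks with at least two elements. Put $f(\pi)=\max Z$ if $Z$ is a chain, and $f(\pi)=\top$ otherwise. This map is monotone. It sends the finest partition to the root and the coarsest to $\top$. If $f(\pi)<t\in T$, then merging $\{t\}$ with the block of the root gives a coarsening with value $t$.
\end{proof}

For the rest of Section 3 the trivial context is excluded.

\subsection{Naming a Projection}

Let $B$ be a Boolean algebra. A \textbf{cut} of $B$ is a pair $[q]=\{q,1-q\}$ with $q\neq0,1$. Two distinct cuts generate a subalgebra with either three atoms and three cuts, or four atoms and seven cuts. In the second case we say that they \textbf{cross}. Let $B^{\circ}$ be the set of $e\in B$ such that neither $e$ nor $1-e$ is zero or an atom, and put
\[
I(e)=\{[q]\mid 0<q<e\}.
\]

\begin{definition}
Let $\Lambda=\{E,I_0,I_1,J_0,J_1,Z_0,Z_1\}$ be a set of seven colours. A subset of $\Lambda$ is \textbf{admissible} if it does not contain $E$, or if it is one of
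\[
\{E\},\quad\{E,I_0,I_1\},\quad\{E,J_0,J_1\},\quad\Lambda.
\]
A \textbf{marking} of $B$ is a colouring of its cuts that uses all seven colours, and in which the set of colours occurring in any finite subalgebra is admissible.
\end{definition}

The set of colours occurring in an infinite subalgebra is then admissible too.

\begin{lemma}\label{mark}
For every marking there is a unique $e\in B^{\circ}$ such that $[e]$ is the only cut of colour $E$, the cuts coloured $I_0$ or $I_1$ form $I(e)$, and the cuts coloured $J_0$ or $J_1$ form $I(1-e)$. We say that the marking \textbf{names} $e$. Every $e\in B^{\circ}$ is named by some marking.
\end{lemma}

\begin{proof}
Let $e\in B^{\circ}$. The cuts other than $[e]$ fall into three classes: $I(e)$, $I(1-e)$, and those crossing $[e]$. Symmetric difference with $e$ is an involution without fixed points on each class. Assign the letters $I,J,Z$ to the three classes, and give the two members of each orbit different subscripts. With $[e]$ coloured $E$, this is a marking.

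Conversely, take a marking and a cut $[e]$ of colour $E$. Let $f$ be $e$ or $1-e$. A splitting $f=q+q'$ into nonzero disjoint parts generates a subalgebra with cuts $[f],[q],[q']$. So the colours of $[q]$ and $[q']$ are $E,E$, or $I_0,I_1$, or $J_0,J_1$, in some order. Accordingly the splitting has type $E$, $I$ or $J$.

Suppose that $f=r_1+r_2+r_3$. We claim that the three splittings $r_i+(f-r_i)$ have the same type. Together with $[f]$ they account for all seven cuts of the subalgebra generated by the $r_i$. The colour $Z_0$ is therefore missing, and the types $I$ and $J$ cannot both occur. If the claim fails, we may assume by symmetry that $[r_1]$ and $[r_2+r_3]$ have colour $E$, that $[r_2]$ has colour $I_0$, and that $[r_1+r_3]$ has colour $I_1$. The subalgebra generated by $r_2,r_3$ forces $[r_3]$ to have colour $I_1$. But then the subalgebra generated by $r_1,r_3$ has the inadmissible colour set $\{E,I_1\}$. This proves the claim.

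If two splittings of $f$ have a common refinement into four parts, we can apply the claim to compare each with the splitting that separates off one of those parts. So all splittings of $f$ have the same type.

A cut of colour $Z_0$ generates, together with $e$, a subalgebra with all seven colours. This subalgebra has four atoms, and its cuts have distinct colours. Thus $e\in B^{\circ}$, and the splittings of $e$ and $1-e$ have types $I$ and $J$, in this order after interchanging $e$ and $1-e$ if necessary. Finally, any cut crossing $[e]$ generates with $e$ a subalgebra in which the five cuts not crossing $[e]$ have colours $E,I_0,I_1,J_0,J_1$. The other two must have colours $Z_0,Z_1$. This determines the letter of every cut, and uniqueness of $e$ is clear.
\end{proof}

\begin{lemma}\label{cross}
Let $a,b\in B^{\circ}$. Then $a\leq b$ iff $I(a)\subseteq I(b)$. Moreover, either $[a]$ and $[b]$ cross, or some cut crosses both.
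\end{lemma}

\begin{proof}
Assume $I(a)\subseteq I(b)$ and let $0<q<a$. Then $q<b$ or $1-q<b$. In the second case $0<1-b<a$, so $[b]\in I(a)\setminus I(b)$, which is impossible. Hence $q<b$. As $a$ is a join of two such $q$, we get $a\leq b$. The converse is clear.

If $[a]$ and $[b]$ do not cross, we may pass to complements and assume $a\leq b$. For $0<a'<a$ and $0<b'<1-b$, the cut $[a'+b']$ crosses both.
\end{proof}

The cuts of $\Proj(C)$ are the maximal points of $\K(C)$. Since variables denote upper sets, $\Diamond p$ holds at $D$ iff $p$ holds at some cut of $\Proj(D)$. For formulas $\Psi_c$ indexed by $\Lambda$, let $\mathsf{Adm}_c(\Psi_c)$ be the Boolean combination saying that $\{c\mid\Psi_c\text{ holds}\}$ is admissible. Consider
\begin{equation}\label{eq:M}
\mathsf{M}=\bigwedge_{c}\Diamond p_c\ \wedge\ \Box\Big(\Diamond\bigvee_c p_c\ \wedge\bigwedge_{c\neq c'}\nt(p_c\wedge p_{c'})\ \wedge\ \mathsf{Adm}_c(\Diamond p_c)\Big).
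\end{equation}
If $\mathsf{M}$ holds at $C$, then the variables $p_c$ define a marking of $\Proj(C)$. Every marking arises in this way, by making $p_c$ true exactly at the cuts of colour $c$. We write $p_I$ for $p_{I_0}\vee p_{I_1}$, and similarly for $J$, $Z$ and for other families of variables.

\subsection{Quantifying over Projections}

\begin{proposition}\label{kripke}
From a first-order sentence $\theta$ one can compute a modal formula $\Phi_\theta$ with the following properties.
\begin{enumerate}
\item If $\Phi_\theta$ is satisfiable at $C$ in $\K(C)$, then $\theta$ has a model whose order is an interval of $\Proj(C)$, and hence a complete Boolean algebra.
\item If $\theta$ has a model with order $(2^{\N},\subseteq)$, then $\Phi_\theta$ is satisfiable at $C=\ell^{\infty}$. If $\theta$ has a model whose order is a finite Boolean algebra, then $\Phi_\theta$ is satisfiable at some $C=\C^n$.
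\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta'$ say that there are $y\leq z$ such that $\theta$ holds in the interval $[y,z]$. Put $\theta'$ in normal form, with variables $x_1,\dots,x_k$, and let $F=\{0,\dots,k\}$. The formula $\Phi_\theta$ is the conjunction of the requirements made in Steps 1--5. We first assume that they hold at $C$ and prove (1).

\medskip\noindent\emph{Step 1: sorts.} For each $i\in F$ require a copy of $\mathsf{M}$ in variables $p^i_c$. It names a projection $e_i$. For $i\neq j$ require $\Box(p^i_E\supset\Diamond p^j_J)$. Then $e_i<1-e_j$ or $e_j<e_i$. The second alternative gives $[e_j]\in I(e_i)$, contrary to the requirement with $i$ and $j$ interchanged. So the $e_i$ are mutually orthogonal.

Call a context \textbf{framed} if it contains every $e_i$. Let $X_i$ be the nonempty set of cuts of the Boolean algebra $\Proj(Ce_i)$. For framed $D$, let $X_i(D)\subseteq X_i$ be the set of cuts of $\Proj(De_i)$. By orthogonality, the subalgebras $De_i\subseteq Ce_i$ can be prescribed independently.

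\medskip\noindent\emph{Step 2: relations.} For $S\subseteq F$ and $\bar x\in X_S=\prod_{i\in S}X_i$, let $D_{\bar x}$ be the context generated by $e_0,\dots,e_k$ and the entries of $\bar x$. For fixed $S$ these contexts are pairwise incomparable. A context includes one of them iff it satisfies
\[
\mathsf{f}_S=\bigwedge_{i\in F}\Diamond p^i_E\wedge\bigwedge_{i\in S}\Diamond p^i_I.
\]
Consequently the formula
\[
\langle S\rangle\Psi:=\Diamond\big(\mathsf{f}_S\wedge\Box(\mathsf{f}_S\supset\Psi)\big)
\]
holds at $D$ iff $\Psi$ holds at some $D_{\bar x}\subseteq D$ with $\bar x\in X_S$. A variable $q$ used \emph{with sort $S$} codes the relation $\{\bar x\in X_S\mid q\text{ holds at }D_{\bar x}\}$. By incomparability, every subset of $X_S$ can be coded.

\medskip\noindent\emph{Step 3: thin and full contexts.} The formula $\mathsf{o}_j=\Diamond p^j_E\wedge\Diamond p^j_I\wedge\nt\Diamond p^j_J$ holds exactly at the contexts $D'\oplus\C(1-e_j)$, where $D'$ is a nontrivial context of $Ce_j$. With new variables $t_j,l_j$, put
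\[
\mathsf{thin}_j=\Box(\mathsf{o}_j\supset t_j),\qquad\mathsf{full}_j=\Diamond(\mathsf{o}_j\wedge\nt l_j).
\]
Their truth at a framed context $D$ depends only on $De_j$. Require $\nt\langle\{j\}\rangle\nt\mathsf{thin}_j$ and $\mathsf{full}_j$. Then a framed $D$ satisfies $\mathsf{thin}_j$ whenever $|X_j(D)|=1$, and it satisfies $\mathsf{full}_j$ whenever $De_j=Ce_j$.

\medskip\noindent\emph{Step 4: quantifiers.} Consider first-order formulas without equality in the variables $x_0,\dots,x_k$, where $x_i$ ranges over $X_i$ and the atomic formulas are coded relations. We translate each such $\phi$ to a modal formula $\hat\phi$ that holds at $D_{\bar x}$, for $\bar x\in X_F$, iff $\phi(\bar x)$ is true.

A variable $q$ of sort $S$ is translated as $\langle S\rangle q$, and Boolean connectives are kept. To translate $\exists x_j\phi$, take a new variable $q$ of sort $S=F\setminus\{j\}$, use $\langle S\rangle q$ as the translation, and require
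\begin{equation}\label{eq:exists}
\nt\langle F\rangle\big(\hat\phi\wedge\nt\langle S\rangle q\big),\qquad
\Box\big((\mathsf{full}_j\wedge\langle S\rangle q)\supset\langle F\rangle\hat\phi\big).
\end{equation}
The first formula says that $q$ contains the projection of $\phi$ to $X_S$. Conversely, let $\bar x\in X_S$ belong to $q$. Apply the second formula at the context generated by $D_{\bar x}$ and $Ce_j$. It yields a tuple satisfying $\phi$, and this tuple extends $\bar x$. So the translation is correct. From now on we can require any sentence $\phi$ of this language, by means of $\langle F\rangle\hat\phi$.

\medskip\noindent\emph{Step 5: identifying the sorts.} Let $B=\Proj(Ce_0)$. For $1\leq j\leq k$ and $c\in\Lambda$ take a variable $m^j_c$ of sort $\{0,j\}$. Require that for each $x_j$ these relations partition $X_0$ into seven nonempty sets, and require
\begin{equation}\label{eq:param}
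\Box\big(\mathsf{thin}_j\supset\mathsf{Adm}_c(\langle\{0,j\}\rangle m^j_c)\big).
\end{equation}
Apply this at the context generated by $D_{x_j}$ and a finite subalgebra of $B$. It follows that each $x_j\in X_j$ gives a marking of $B$, naming an element $a_j(x_j)\in B^{\circ}$. By Lemma \ref{cross},
\begin{align}
a_i(x_i)\leq a_j(x_j)&\iff\forall x_0\,\big(m^i_I(x_0,x_i)\supset m^j_I(x_0,x_j)\big),\label{eq:order}\\
a_i(x_i)=e_0-a_j(x_j)&\iff\forall x_0\,\big(m^i_I(x_0,x_i)\Leftrightarrow m^j_J(x_0,x_j)\big).\nonumber
\end{align}
So we can require that the maps $a_j$ all have the same range, and that this range is closed under complements. We also require
\[
\forall x_0\,\big(\exists x_1\,m^1_Z(x_0,x_1)\supset\exists x_1\,m^1_E(x_0,x_1)\big).
\]
This says that a cut crossing the cut of an element of the range is itself the cut of such an element. By Lemma \ref{cross}, each $a_j$ is onto $B^{\circ}$.

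Finally, require $\theta'$, reading $x_i\leq x_j$ as in (\ref{eq:order}) and each $Q(x_1,\dots,x_s)$ as a variable of sort $\{1,\dots,s\}$. Interpret $Q$ on $B^{\circ}$ as the image of the coded relation under $a_1\times\dots\times a_s$. Then (\ref{eq:normal}) expresses membership of this image. As the $a_j$ are onto, $\theta'$ holds in $B^{\circ}$. An interval of $B$ with endpoints in $B^{\circ}$ lies entirely in $B^{\circ}$, so (1) follows.

\medskip\noindent\emph{Step 6: proof of (2).} In the infinite case, let $e_0,\dots,e_k$ partition $\N$ into infinite sets. In the finite case, where the model has order $2^M$, partition a finite set so that $e_0$ has $|M|+4$ points and the other $e_j$ are large. In both cases the given order is an interval in $B^{\circ}$, so $B^{\circ}$ expands to a model of $\theta'$, and there are surjections $a_j:X_j\to B^{\circ}$.

Choose markings for the $e_i$ and the $a_j(x_j)$ by Lemma \ref{mark}, and pull back the relations $Q$ along the $a_j$. Make $t_j$ true at the contexts of dimension at most $3$, and $l_j$ at those not including $Ce_j$. For framed $D$, the formula $\mathsf{thin}_j$ now holds only if $|X_j(D)|\leq1$, and $\mathsf{full}_j$ only if $De_j=Ce_j$. At other contexts every formula $\langle S\rangle\Psi$ is false. Hence (\ref{eq:param}) holds, and so does (\ref{eq:exists}) when each $q$ codes the appropriate projection. The remaining requirements hold by construction.
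\end{proof}

\begin{corollary}\label{allfinite}
The logic $\bigcap_{n\geq2}L^{\ast}(M_n(\C))$ is $\Pi^0_1$-complete.
\end{corollary}

\begin{proof}
Its complement is recursively enumerable by Proposition \ref{finite}. It omits $\Phi_\theta^{\dagger}$ iff $\theta$ has a model whose order is a finite Boolean algebra. Finite satisfiability of first-order sentences, which is $\Sigma^0_1$-complete \cite{tra}, reduces to this condition by relativizing to the atoms.
\end{proof}

\subsection{From Contexts to the Spectral Presheaf}

Observation (B) needs a minimal projection, and a context need not have one. To obtain one, we run the construction on both sides of a named projection. Any character vanishes on one of the two sides.

\begin{theorem}\label{contra}
For every infinite-dimensional von Neumann algebra $A$, the logic $L^{\ast}(A)$ is $\Pi^2_1$-hard, by a reduction independent of $A$. If $A$ has separable predual, then $L^{\ast}(A)$ is $\Pi^2_1$-complete.
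\end{theorem}

\begin{proof}
Let $\sigma$ be a $\Sigma^2_1$ sentence. Take copies $\Phi_1,\Phi_2$ of $\Phi_{\theta_\sigma}$ that share no variables with each other or with $\mathsf{M}$. Put
\[
\Psi_1=\Phi_1\wedge\Box\nt(p_J\vee p_Z),\quad
\Psi_2=\Phi_2\wedge\Box\nt(p_I\vee p_Z),\quad
\Psi=\mathsf{M}\wedge\Diamond\Psi_1\wedge\Diamond\Psi_2.
\]
We claim that $\sigma$ is true iff $\Psi^{\dagger}\notin L^{\ast}(A)$.

Suppose that $\sigma$ is true. The algebra $A$ has a context $C\cong\ell^{\infty}$. Choose a marking that names an infinite and coinfinite set $e$. Both $Ce\oplus\C(1-e)$ and $\C e\oplus C(1-e)$ are isomorphic to $\ell^{\infty}$. By Lemma \ref{arith} and Proposition \ref{kripke}, we can make $\Psi_1$ true at the first and $\Psi_2$ at the second. Now use (A) and Lemma \ref{modal}.

Conversely, suppose that $\val{\Psi}_C\neq0$. Finite meets distribute over joins in $\Proj(C)$, so there are subcontexts $D_1$, $D_2$ and $D_c$, for $c\in\Lambda$, such that
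\[
z=\val{\mathsf{M}}_C\wedge\val{\Psi_1}_{D_1}\wedge\val{\Psi_2}_{D_2}\wedge\bigwedge_c\val{p_c}_{D_c}\neq0.
\]
Take a character $\lambda$ of $C$ with $\lambda(z)=1$. Give a cut, viewed as a context $D$, the colour $c$ if $\lambda(\val{p_c}_D)=1$. On each finite-dimensional subcontext, $\lambda$ is evaluation at a minimal projection. By (B) and the boxed part of (\ref{eq:M}), each cut has exactly one colour and each finite subalgebra has an admissible colour set. The cuts of $D_c$ have colour $c$. So we have a marking, which names a projection $e$.

By symmetry assume that $\lambda(e)=0$. All cuts of $D_1$ have colour $E$, $I_0$ or $I_1$. Thus each projection of $D_1$ lies below $e$ or above $1-e$. It follows that
\[
a=\bigwedge\{q\in\Proj(D_1)\mid q\geq1-e\}
\]
is a minimal projection of $D_1$: if $a$ split into two nonzero parts, both would lie below $e$. Since $\lambda(a)=1=\lambda(\val{\Phi_1}_{D_1})$, we get $a\leq\val{\Phi_1}_{D_1}$. By (B), $\Phi_1$ is satisfiable at $D_1$ in $\K(D_1)$. Proposition \ref{kripke} and Lemma \ref{arith} show that $\sigma$ is true.

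For the upper bound, note that restriction of propositions to the subcontexts of $C$ is a Heyting homomorphism by (\ref{eq:imp}). It is onto, as we can extend by zero. Hence $L^{\ast}(A)=\bigcap_C L^{\ast}(C)$. Let $A$ have separable predual. Put $C_0=L^{\infty}[0,1]$ if $A$ has a diffuse context, $C_0=\ell^{\infty}$ if all its contexts are atomic, and $C_0=L^{\infty}[0,1]\oplus\C$ otherwise. By the classification of abelian von Neumann algebras, $C_0$ is isomorphic to a context of $A$, and every context of $A$ is isomorphic to a context of $C_0$. So $L^{\ast}(A)=L^{\ast}(C_0)$.

Projections of $C_0$ can be coded by reals, and contexts by generating sequences of projections. The order of projections, and membership of a projection in a context, are then definable in second-order arithmetic. A proposition is a set of pairs of codes. By (\ref{eq:imp}), the existence of a valuation refuting a given formula is a $\Sigma^2_1$ sentence, computable from the formula.
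\end{proof}

\section{Covariant Logic}

Subsection 4.1 proves completeness in infinite dimensions. The remaining subsections concern $n$-level systems. In Subsections 4.2 and 4.3 we recover the orthogonality relation of $\C^3$ from the logic, and in Subsection 4.4 we recover the real line from that relation.

\subsection{Infinite Dimensions}

\begin{theorem}\label{ipc}
Suppose that $A$ contains infinitely many mutually orthogonal projections $p$ for which $pAp$ is not abelian. Then $L_{\ast}(A)=\IPC$. This applies to every infinite-dimensional factor.
\end{theorem}

\begin{proof}
The projection $\Sigma_{\ast}\to\V(A)$ is continuous and onto when $\V(A)$ has the topology of upper sets. It is open because characters extend to larger contexts. Its inverse image map is therefore an embedding of Heyting algebras. So it suffices to map some $\up C_0\subseteq\V(A)$ p-morphically onto any given finite tree $T$. For a set $X$, let $X_{\bot}$ be the antichain $X$ with a least element added. The power $X_{\bot}^{\N}$ is the poset of partial functions from $\N$ to $X$.

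Choose projections $p_i$ as in the hypothesis, indexed by $\N\times\N$, and enlarge one of them so that they sum to $1$. Let $C_0$ be the von Neumann algebra they generate. The map $C\mapsto(Cp_i)_i$ is a p-morphism from $\up C_0$ onto $\prod_i\V(p_iAp_i)$. Each $p_iAp_i$ has at least two maximal contexts. Colour these with $0$ and $1$, using both colours. Send a context to a colour if all maximal contexts above it have that colour, and to $\bot$ otherwise. This is a p-morphism onto $2_{\bot}$. Hence $\up C_0$ maps onto $(2_{\bot}^{\N})^{\N}$.

Let $X$ be the set of pairs $(t,Z)$ with $t\in T$ and $Z\subseteq\N$ infinite. It has cardinality $\mathfrak{c}=2^{\aleph_0}$. Each $s\in2_{\bot}^{\N}$ with coinfinite domain has total extensions in $\mathfrak{c}$ different classes modulo finite changes. By a recursion of length $\mathfrak{c}$ over all pairs $(s,x)$, choosing a fresh class at each stage, we can colour the classes by $X$ so that every such $s$ has extensions of every colour. Send $s$ to the colour of its total extensions if its domain is cofinite, and to $\bot$ otherwise. This is a p-morphism from $2_{\bot}^{\N}$ onto $X_{\bot}$. Hence $\up C_0$ maps onto $X_{\bot}^{\N}$.

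For each infinite $Z$ fix a free ultrafilter $\mathcal{U}_Z$ on $\N$ containing $Z$. Given $s\in X_{\bot}^{\N}$, define $f(s)\in T$ by the following procedure, started in the state $(\text{root},\N)$. In state $(t,Z)$:
\begin{enumerate}
\item if $\mathrm{dom}(s)\notin\mathcal{U}_Z$, stop with value $t$;
\item if $s$ has a constant value $(t',Z')$, with $t'>t$, on a set in $\mathcal{U}_Z$, move to state $(t',Z')$;
\item otherwise, stop with a fixed leaf $\geq t$ as the value.
\end{enumerate}
An extension of $s$ makes the same moves as $s$ until $s$ stops by rule 1, so $f$ is monotone. Suppose that $f(s)=t<t'$. Then $s$ stopped by rule 1 in some state $(t,Z)$. Split the complement of $\mathrm{dom}(s)$ into infinite sets $Y\in\mathcal{U}_Z$ and $Z'$. Extending $s$ by the value $(t',Z')$ on $Y$ gives a function with $f$-value $t'$. Since $f(\emptyset)$ is the root, $f$ is a p-morphism onto $T$.
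\end{proof}

\subsection{Colourings of the Orthogonality Graph}

Let $\PP$ be the projective plane of rays in $\C^3$, with the angle metric $d\leq\pi/2$. For distinct rays, $x\times y$ is the unique ray orthogonal to both. Two rays are \textbf{oblique} if they are neither equal nor orthogonal.

Let $G_1$ be the graph on $\PP$ in which orthogonal rays are adjacent. Let $G_2$ be obtained by adding, for each ray $x$, a new vertex $x^+$ adjacent to the rays orthogonal to $x$. Geometric notions are applied to vertices of $G_2$ through their underlying rays. Any two vertices of $G_2$ have a common neighbour in $\PP$.

Let $K\subset\PP$ be a finite $\epsilon$-dense set, with $\epsilon<\pi/4$. Its elements are called \textbf{colours}, and two colours are \textbf{adjacent} if their distance is at least $\pi/2-2\epsilon$. Let $\kappa_0:\PP\to K$ assign the nearest colour, with ties broken by a fixed ordering. This map is onto and semialgebraic, and it takes orthogonal rays to adjacent colours.

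A modal formula can look at the refinements of a context but not at its coarsenings. For this reason it cannot directly forbid two orthogonal rays to have the same colour. It can impose only the following weaker condition.

\begin{definition}
A \textbf{weak colouring} of a graph is a map from its vertices onto $K$ that takes adjacent vertices to equal or adjacent colours.
\end{definition}

\begin{lemma}\label{pappus}
The following hold for all $\epsilon$ below a computable bound.
\begin{enumerate}
\item For any three colours, there is a colour neither equal nor adjacent to any of them.
\item In every weak colouring of $G_1$ or $G_2$, adjacent vertices have distinct colours.
\end{enumerate}
\end{lemma}

\begin{proof}
For any three rays there is a ray oblique to all of them. By compactness its distances to them can be taken in $[\delta,\pi/2-\delta]$, for a fixed $\delta>0$ which can be found by Tarski's decision procedure. Then (1) holds if $3\epsilon<\delta$.

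A weak colouring of $G_1$ extends to $G_2$, so let $\kappa$ be a weak colouring of $G_2$. Write $x\rightsquigarrow b$ if $d(\kappa(x),b)=O(\epsilon)$. The argument has a fixed number of steps and involves a fixed finite configuration of rays $b$, up to a unitary. So the implied constants, and the required smallness of $\epsilon$, are absolute and computable. We use three facts.

\smallskip
(i) For every ray $b$ there is a vertex $x\rightsquigarrow b$. This holds because $\kappa$ is onto.

\smallskip
(ii) Let $x\rightsquigarrow b$ and $y\rightsquigarrow c$, with $b,c$ oblique. Then $x$ and $y$ are not adjacent, their underlying rays are distinct, and $x\times y\rightsquigarrow b\times c$.

Indeed, $\kappa(x)$ and $\kappa(y)$ are neither equal nor adjacent. So the colour of any common neighbour $z$ equals neither of them, and is adjacent to both. Its inner products with $b$ and $c$ are $O(\epsilon)$, which gives $z\rightsquigarrow b\times c$. Suppose that $x$ and $y$ had the same underlying ray. Take $t\rightsquigarrow b'$ with $b'$ oblique to $b\times c$. We could then choose $z$ adjacent to $t$ as well, although their colours are neither equal nor adjacent.

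\smallskip
(iii) If $x\rightsquigarrow b$ and $c\perp b$, there is a ray $z\perp x$ with $z\rightsquigarrow c$. To see this, write $c=b\times b'$ with $b'$ oblique to $b$, and apply (i) and (ii).

\smallskip
Now suppose that $u$ and $v_1$ are adjacent and have the same colour. Choose orthonormal coordinates in which this colour is $(1,0,0)$. By (iii) there are $v_2,v_3\perp u$ with $v_2\rightsquigarrow(0,1,0)$ and $v_3\rightsquigarrow(0,0,1)$. The points $v_1,v_2,v_3$ are collinear, as they are orthogonal to $u$. Applying (i) and (iii) to the ray $(1,-2,1)$ gives collinear points
\[
w_1\rightsquigarrow(1,1,1),\qquad w_2\rightsquigarrow(1,2,3),\qquad w_3\rightsquigarrow(2,3,4).
\]
Let $z_{ij}=(v_i\times w_j)\times(v_j\times w_i)$ be the intersection of the lines $v_iw_j$ and $v_jw_i$. Fact (ii) applies at every step, and gives the following approximate colours:
\[
\begin{array}{c|ccc}
ij& v_i\times w_j& v_j\times w_i& z_{ij}\\ \hline
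12&(0,-3,2)&(1,0,-1)&(3,2,3)\\
13&(0,-4,3)&(-1,1,0)&(3,3,4)\\
23&(2,0,-1)&(-2,1,0)&(1,2,2)
\end{array}
\]
Hence $z_{12}\times z_{13}\rightsquigarrow(-1,-3,3)$. This ray is oblique to $(1,2,2)$, so $z_{12}\times z_{13}$ is not orthogonal to $z_{23}$. But $z_{12},z_{13},z_{23}$ are collinear by Pappus' theorem. That theorem is a polynomial identity, so it applies whenever the three intersections are defined. This contradiction proves (2).
\end{proof}

We fix such an $\epsilon$ and $K$ from now on.

\subsection{From the Spectrum to Sets of Rays}

For $X\subseteq\PP$ put $N(X)=\{y\mid y\perp x\text{ for some }x\in X\}$. A \textbf{system} is a finite list of conditions $s=t$ and $s\neq\emptyset$, where $s,t$ are built from variables for subsets of $\PP$ using the Boolean operations and $N$.

For the rest of Section 4, $A$ is finite-dimensional and has a direct summand $M_m(\C)$ with $m\geq3$. Let $n$ be the dimension of its maximal contexts. Then $\OS$ is the algebra of upper sets of the poset $W$ of pairs $(C,p)$, where $p$ is a minimal projection of $C$, and
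\[
(C,p)\leq(C',p')\iff C\subseteq C'\text{ and }p'\leq p.
\]
Let $w=(C,p)$ with $\dim C=n-2$. We call the points above $w$ whose context has dimension $n-1$ the \textbf{vertices} over $w$. Two distinct vertices are adjacent if they lie below a common maximal point. Either $C$ has two minimal projections of rank $2$, or it has one, say $q$, of rank $3$. This leaves the following cases.
\begin{enumerate}
\item[(a)] $qAq\cong M_3(\C)$ and $p\neq q$. The graph is $G_1$, and the maximal points above $w$ are the orthogonal triples of rays.
\item[(b)] $qAq\cong M_3(\C)$ and $p=q$. The splitting $q=x+(q-x)$ gives two vertices: $x$, with distinguished projection $q-x$, and $x^+$, with distinguished projection $x$. The graph is $G_2$. The maximal points above $w$ correspond to the triples of vertices $\{x^+,y,z\}$ with $x,y,z$ mutually orthogonal.
\item[(c)] In all other cases there are at most two vertices such that every vertex is equal or adjacent to one of them. If $C$ has two minimal projections of rank $2$, take one vertex splitting each. Otherwise $qAq$ has a central minimal projection $r$, and we take the vertices given by $q=r+(q-r)$.
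\end{enumerate}
Case (b) occurs, by our assumption on $A$.

\begin{proposition}\label{system}
From a system one can compute a formula that fails in $\OS$ iff the system has a solution.
\end{proposition}

\begin{proof}
By naming subterms, we may assume that the system has variables $X_1,\dots,X_h$ and consists of conditions $X_i=N(X_j)$, $b=\emptyset$ and $b\neq\emptyset$, with $b$ a Boolean term.

A \textbf{label} $\ell$ consists of a colour, a sign $+$ or $-$, and a string $\tau(\ell)\in\{0,1\}^h$. A \textbf{type} is a set of three labels with mutually adjacent colours, exactly one of which is positive. Take a variable $u_\ell$ for each label and $g_T$ for each type. Put $\mathsf{g}=\bigvee_Tg_T$ and $\mathsf{v}_\ell=u_\ell\wedge\nt\mathsf{g}$. Let $\Phi_0$ be the conjunction of the following requirements.
\begin{enumerate}
\item For each colour, $\Diamond\mathsf{v}_\ell$ holds for some label $\ell$ of that colour.
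\item $\Box\Diamond\mathsf{g}$ and $\Box(\mathsf{g}\vee\Diamond\bigvee_\ell\mathsf{v}_\ell)$.
\item $\Box\nt(g_T\wedge g_{T'})$ for $T\neq T'$, $\Box\nt(\mathsf{v}_\ell\wedge\mathsf{v}_{\ell'})$ for $\ell\neq\ell'$, and $\Box\nt(u_\ell\wedge g_T)$ for $\ell\notin T$.
\item For each condition $b\neq\emptyset$, $\Diamond\mathsf{v}_\ell$ holds for some negative label with $b(\tau(\ell))=1$. For each condition $b=\emptyset$, it holds for no such label.
\item For each condition $X_i=N(X_j)$ and each negative label $\ell$, require $\Box(\mathsf{v}_\ell\supset\Diamond\mathsf{g}_{\ell j})$ if $\tau_i(\ell)=1$, and $\Box(\mathsf{v}_\ell\supset\nt\Diamond\mathsf{g}_{\ell j})$ otherwise. Here $\mathsf{g}_{\ell j}$ is the disjunction of the $g_T$ such that $\ell\in T$ and the other negative label $\ell'\in T$ has $\tau_j(\ell')=1$.
\end{enumerate}
With new variables $d_j$, put $\Phi_{j+1}=\nt d_j\wedge\Diamond(d_j\wedge\Phi_j)$. Then $\Phi_{n-3}$ is satisfiable in $W$ iff $\Phi_0$ is satisfiable at a point with a chain of $n-3$ points strictly below it. These are the points $(C,p)$ with $\dim C\geq n-2$. We show that $\Phi_{n-3}^{\dagger}$ is the required formula.

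Given a solution, take $w$ as in case (b). Give both $x$ and $x^+$ the colour $\kappa_0(x)$ and the string recording which $X_i$ contain $x$. Make $x$ negative and $x^+$ positive. Let $u_\ell$ hold at and above the vertices labelled $\ell$. Let $g_T$ hold at the maximal points above $w$ whose three vertices carry the labels in $T$. Then $\Phi_0$ holds at $w$.

Conversely, let $\Phi_0$ hold at $w=(C,p)$, where $\dim C\geq n-2$. By 2 and 3, each maximal point above $w$ satisfies exactly one $g_T$, and we call $T$ its type. No $u_\ell$ holds at $w$, since otherwise only one label could occur in 1. So the points satisfying some $\mathsf{v}_\ell$ lie strictly between $w$ and the maximal points. Hence $\dim C=n-2$, and these points are vertices.

By 2 and 3, each vertex satisfies either exactly one $\mathsf{v}_\ell$ or exactly one $g_T$. In the first case give it the label $\ell$. In the second case give it any label in $T$. The label of a vertex then belongs to the type of each maximal point above it. With 1, this shows that the colours of the labels form a weak colouring.

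Lemma \ref{pappus}(1) excludes case (c). It also shows that no vertex satisfies a $g_T$: the neighbours of such a vertex would use at most three colours, and every vertex is adjacent to one of these neighbours. By Lemma \ref{pappus}(2), the three vertices below a maximal point have distinct labels. So they carry exactly the labels of its type, and exactly one of them is positive.

The Kochen--Specker theorem \cite{ks} states that no function $\PP\to\{0,1\}$ has sum $1$ on every orthogonal triple. This excludes case (a). In case (b), let $f(x)$ and $f^+(x)$ indicate whether $x$ and $x^+$ have positive labels. Then
\[
f^+(x)+f(y)+f(z)=1
\]
for every ordered orthogonal triple. On each triple, therefore, either $f^+=f$ and $f$ has sum $1$, or $f=0$ and $f^+=1$. As $G_1$ is connected, the same alternative holds on all triples. The Kochen--Specker theorem excludes the first. So the negative vertices are exactly the elements of $\PP$.

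Let $X_i$ be the set of rays whose label has $\tau_i=1$. Requirements 4 and 5 now say that these sets solve the system.
\end{proof}

\subsection{The Real Line from Orthogonality}

We call a relation between subsets of $\PP$ \textbf{expressible} if it is equivalent to the solvability of a system in auxiliary variables. Expressible relations may be used freely when writing systems. The next lemma is a form of the logical indeterminacy principle of Pitowsky \cite{pit}, as sharpened by Abbott, Calude and Svozil \cite{acs}. We include a short proof.

\begin{lemma}\label{single}
The property of being a singleton is expressible.
\end{lemma}

\begin{proof}
Require $X\neq\emptyset$ and $X\cap N(X)=\emptyset$. Require also a partition $(Y_c)_{c\in K}$ of $\PP$ with $Y_c\cap N(Y_c)=\emptyset$ and
\[
N(N(X)\cap Y_c)\cap N(N(X)\cap Y_{c'})\subseteq X\qquad(c\neq c').
\]
A singleton satisfies these conditions with $Y_c=\kappa_0^{-1}(c)$. Conversely, they imply
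\begin{equation}\label{eq:thales}
y,z\in N(X),\ y\perp z\quad\Longrightarrow\quad y\times z\in X.
\end{equation}
Suppose that $a\neq b$ lie in $X$. They are oblique, and we may take them to be real. As $y$ runs through the real rays orthogonal to $a$, the ray $y\times(y\times b)$ lies in $X$ by (\ref{eq:thales}). It varies continuously and takes the values $a$ and $b$. So $X$ contains pairs of rays at every sufficiently small angle.

Hence, for some integer $j\geq2$ and in suitable orthonormal coordinates, $X$ contains $a_{\pm}=(\pm1,0,\sqrt{j})$. For $c=(0,\pm1,\sqrt{j-1})$ we have
\[
(a_+\times c)\cdot(a_-\times c)=(a_+\cdot a_-)(c\cdot c)-(a_+\cdot c)(a_-\cdot c)=0.
\]
By (\ref{eq:thales}) both rays $c$ lie in $X$, so we may replace $j$ by $j-1$. At $j=1$ we obtain two orthogonal rays in $X$, a contradiction.
\end{proof}

We now identify rays with singletons. Require mutually orthogonal rays $e_1,e_2,e_3$, and a ray $e_4\perp e_3$ different from $e_1$ and $e_2$. Use orthonormal coordinates along $e_1,e_2,e_3$. Then $e_4=(1,-s,0)$ with $s\neq0$, and $\mathbb{A}=\PP\setminus N(e_3)$ is the affine plane of rays $(x,y,1)$. Its axes are $\mathbb{A}_1=\mathbb{A}\cap N(e_2)$ and $\mathbb{A}_2=\mathbb{A}\cap N(e_1)$. We identify $\mathbb{A}_1$ with $\C$, so that $0=e_3$.

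\begin{lemma}\label{line}
With these parameters, the operations $X+Y$ and $-X$ on subsets of $\C$ are expressible. So is the relation ``$|u|=1$, $R=\R u$ and $P=[0,\infty)u$''.
\end{lemma}

\begin{proof}
For $X\subseteq\mathbb{A}$ and $i\in\{1,2,4\}$, the set $c_i(X)=\mathbb{A}\cap N(N(X)\cap N(e_i))$ is the union of the lines in direction $e_i$ that meet $X$. For $X,Y\subseteq\C$ we obtain, as in von Staudt's construction of addition,
\begin{align*}
X\ast Y&:=c_2(X)\cap c_1(c_4(Y)\cap\mathbb{A}_2)=\{(x,sy,1)\mid x\in X,\ y\in Y\},\\
X+Y&=c_4(X\ast Y)\cap\mathbb{A}_1.
\end{align*}
Next, $Y=-X$ iff $0\notin X+(\C\setminus Y)$ and $0\notin(\C\setminus X)+Y$. Inversion in the unit circle $\mathbb{T}$ is given by
\[
\iota(X):=\{1/\bar x\mid x\in X,\ x\neq0\}=-(N(X)\cap\mathbb{A}_1).
\]

Take $U\subseteq\C\setminus\{0\}$ with $U\cap\iota(U)=\emptyset$, and put $T=\C\setminus(\{0\}\cup U\cup\iota(U))$. Then $T\supseteq\mathbb{T}$. Take points $w_1,w_2$ with $\iota(w_j)=w_j$, and put
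\[
S_j=\iota(T-w_j),\qquad R_j=S_j-S_j.
\]
The set $S_j$ contains $\iota(\mathbb{T}-w_j)$, which is the real line $\mathrm{Re}(z\bar w_j)=-1/2$. So $R_j\supseteq iw_j\R$. Require
\[
(R_1+R_1)\cap R_2=\{0\}.
\]
Then the lines $iw_1\R$ and $iw_2\R$ are distinct. If some $z\in R_1$ lay outside the first, then $z+iw_1\R$ would meet the second in a nonzero point. Hence $R_1=iw_1\R$. It follows that $S_1$ is a line, and that $T=\mathbb{T}$.

Put $R=R_1$ and take a point $u\in R\cap T$. As $T+T$ is the closed disc of radius $2$, we have $(R\cap(T+T))+u+u=[0,4]u$. The conditions
\[
[0,4]u\subseteq P\subseteq R,\qquad P+P\subseteq P,\qquad P\cap(-P)=\{0\}
\]
force $P=[0,\infty)u$. Conversely, for $|u|=1$ all these requirements are met with $w_1=iu$, $w_2=u$ and $U$ the punctured open unit disc.
\end{proof}

\begin{theorem}\label{co}
If $A$ is finite-dimensional and has a direct summand $M_m(\C)$ with $m\geq3$, then $L_{\ast}(A)$ is $\Pi^2_1$-complete.
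\end{theorem}

\begin{proof}
Points of $W$ are coded by tuples of matrices, and the order is semialgebraic. So the existence of a valuation refuting a given formula is a $\Sigma^2_1$ sentence.

For hardness, let $\sigma$ be a $\Sigma^2_1$ sentence, and put $\eta_\sigma$ in normal form with variables $x_1,\dots,x_k$. By Lemma \ref{arith} and Proposition \ref{system}, it suffices to write a system that is solvable iff $\eta_\sigma$ has a model with order $(\R,\leq)$. We code tuples by a frame of subgroups, in the manner of von Neumann \cite{neu}.

Take $u,R,P$ as in Lemma \ref{line}, and put $V_0=R$. Require additive subgroups $V_i,D_i$ of $\C$, for $1\leq i\leq k$, such that the sum $V=V_0+\dots+V_k$ is direct and
\[
D_i\cap V_0=D_i\cap V_i=\{0\},\qquad D_i+V_0=D_i+V_i=V_0+V_i.
\]
These conditions are expressible. They can be met, since $\C/R\cong\R^k$ as vector spaces over $\mathbb{Q}$. They imply that $D_i=\{t+f_i(t)\mid t\in R\}$ for a group isomorphism $f_i:R\to V_i$. Identify $\R^{k+1}$ with $V$ by
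\[
(x_0,\dots,x_k)\mapsto x_0u+f_1(x_1u)+\dots+f_k(x_ku).
\]
The quantifier $\exists x_i$ becomes the operation $X\mapsto X+V_i$. The sets defined by $x_i\leq x_0$ and by $x_0\leq x_i$ are
\[
P+D_i+\sum_{j\neq0,i}V_j\qquad\text{and}\qquad -P+D_i+\sum_{j\neq0,i}V_j.
\]
We write $x_i\leq x_j$ as $\exists x_0\,(x_i\leq x_0\wedge x_0\leq x_j)$. A relation $Q(x_1,\dots,x_s)$ is an arbitrary set $Q\subseteq V$ with $Q+V_j=Q$ for $j\notin\{1,\dots,s\}$. So the subset of $V$ defined by $\eta_\sigma$ is obtained from the sets $Q$ by expressible operations. We require it to be nonempty.
\end{proof}

This proof uses a basis of $\C$ over $\mathbb{Q}$, so one might hope to recover an axiomatization by restricting to well-behaved propositions. That does not help. Call a proposition \textbf{semialgebraic} if its points $(C,p)$, written as tuples of minimal projections beginning with $p$, form a semialgebraic set for each value of $\dim C$. By the Tarski--Seidenberg theorem these propositions form a Heyting subalgebra of $\OS$.

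\begin{theorem}\label{tame}
Let $A$ be as in Theorem \ref{co}, and let $H$ be any Heyting subalgebra of $\OS$ containing the semialgebraic propositions. Then the logic of $H$ is not recursively enumerable.
\end{theorem}

\begin{proof}
Take $u,R,P$ as in Lemma \ref{line}. A point $x$ lies in $\N u$ iff there is a set $X$ with
\[
x\in X\subseteq P\cap(\{0\}\cup(X+u)),
\]
and in that case $X$ can be taken finite. For points $x,y$, the line through $e_3$ and $u\ast y$ meets $c_2(x)$ in $x\ast(xy/u)$. So addition and multiplication on $\N u$ are expressible.

From a Diophantine equation we can therefore compute a system that is solvable iff the equation is solvable in $\N$. If it is, all sets in the solution can be chosen semialgebraic, including the auxiliary sets of Lemmas \ref{single} and \ref{line}. The refuting valuation of Proposition \ref{system} is then semialgebraic too, taking each $d_j$ to be a principal upper set. So the resulting formula fails in $H$ if the equation is solvable, and otherwise it holds even in $\OS$. The set of unsolvable Diophantine equations is not recursively enumerable \cite{mat}.
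\end{proof}

For $M_2(\C)$ the poset $W$ is an antichain with a least element added. A formula in $h$ variables can be tested on such posets with at most $2^h$ maximal points, so $L_{\ast}(M_2(\C))$ is decidable. Among the $n$-level systems, axiomatizability is thus lost exactly where the Kochen--Specker theorem begins to apply.

\section{Summary}

For an infinite-dimensional factor, the claim that covariant quantum logic is intuitionistic holds exactly: there are no further laws (Theorem \ref{ipc}). For an $n$-level system with $n\geq3$, the further laws are as complicated as the size of the spectrum permits (Theorem \ref{co}). They cannot be axiomatized even when only semialgebraic propositions are admitted (Theorem \ref{tame}). These theorems leave out some algebras that are not factors, such as $\ell^{\infty}$ and $M_2(\C)\oplus M_2(\C)$.

The contravariant logic behaves in the opposite way. Coarse-graining never leaves the context in which it starts, so the laws depend only on the isomorphism types of the abelian subalgebras. For a single finite-dimensional system they are decidable (Proposition \ref{finite}), although the laws common to all such systems are not (Corollary \ref{allfinite}). In infinite dimensions they depend strongly on a convention questioned in \cite{wol}. With the trivial context the logic is $\KC$ (Theorem \ref{kc}), and without it the logic is $\Pi^2_1$-hard (Theorem \ref{contra}).

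The comparison in \cite{wol} ends by asking for a formalism that contains both approaches. Theorem \ref{main} does not rule out a common semantics, but it does rule out a complete calculus for one. For a factor other than $\C$ and $M_2(\C)$, any logic into which both $L_{\ast}(A)$ and $L^{\ast}(A)$ can be translated, computably and faithfully, is itself $\Pi^2_1$-hard.

\end{document}
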